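\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RE}{\textup{RE}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\zero}{\mathsf 0}
\newcommand{\one}{\mathsf 1}

\begin{document}

\title[Short expressions for finite automata]{Complement and Intersection Remove the Exponential Blow-up from Deterministic Automata to Regular Expressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Translating a deterministic finite automaton into a regular expression requires an exponential size increase, even over two letters. We show that this increase disappears, for every automaton, once a Boolean operator is added. Over any fixed alphabet, every DFA with $n$ states has an equivalent regular expression with complement of size $n^{O(1)}$, and one with intersection but without complement of size $n^{O(\log n)}$. The second bound also holds for polynomially ambiguous NFAs. Both results rest on a polynomial reduction, using intersection only, from arbitrary automata to automata for finite languages. As a consequence, the complement of an ordinary regular expression can be written with intersection in size $2^{O(n^2)}$, whereas without intersection double exponential size is needed.
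\end{abstract}

\maketitle

\section{Introduction}

This paper is about two questions. Let $A$ be a deterministic finite automaton (DFA) with $n$ states over a fixed alphabet.
\begin{enumerate}
\item How large must a regular expression for $L(A)$ be if it may use intersection?
\item How large must it be if it may use complement?
\end{enumerate}
Without these operators the worst case is $2^{\Theta(n)}$. State elimination gives the upper bound~\cite{MY}. Ehrenfeucht and Zeiger~\cite{EZ} proved an exponential lower bound over growing alphabets. Gelade and Neven~\cite{GN} extended their argument to a fixed alphabet, and Gruber and Holzer~\cite{GH08} obtained $2^{\Omega(n)}$ over two letters. The hard languages of Gelade and Neven have very short descriptions with complement or intersection, which is how they showed these operators to be double exponentially succinct. This leaves open whether other automata remain hard when the operators are allowed. We know of no earlier general upper bound better than $2^{O(n)}$ for either question.

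We show that no DFA remains hard. With intersection, size $n^{O(\log n)}$ always suffices (Theorem~\ref{thm:cap}). With complement, polynomial size always suffices, and the expression can be computed in polynomial time (Theorem~\ref{thm:neg}). The constants in the exponents depend on the alphabet. Table~\ref{tab:overview} lists the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\RE$ & $\RE(\cap)$ & $\RE(\neg)$\\ \hline\hline
DFA with $n$ states & $2^{\Theta(n)}$ & $n^{O(\log n)}$ & $n^{O(1)}$\\ \hline
polynomially ambiguous NFA with $n$ states & $2^{\Theta(n)}$ & $n^{O(\log n)}$ & $n^{O(\log n)}$\\ \hline
complement of an $\RE$ of size $n$ & $2^{2^{\Theta(n)}}$ & $2^{O(n^2)}$ & $n+1$\\ \hline
\end{tabular}
\medskip
\caption{Worst-case expression size over a fixed alphabet with at least two letters. The $\RE$ column is known~\cite{GN,GH08,GH09}, and the entry $n+1$ is trivial. The other entries are proved here.}
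\label{tab:overview}
\end{table}

The technical core is a reduction (Theorem~\ref{thm:reduction}): with intersection, the behaviour of an automaton on all words has a polynomial-size description in terms of its behaviour on words of polynomial length. For ordinary expressions no such reduction exists, since finite languages cost only $n^{\Theta(\log n)}$~\cite{EZ,GJ}.

State elimination is expensive because every round copies the expressions of the previous round. We instead keep the languages between all pairs of states in \emph{one} expression, and every operation uses that expression \emph{once}. A word indicates its pair of states by the number of times it contains a fixed marker, modulo some $N$. The obstacle is the star, which concatenates words belonging to unrelated pairs. We overcome it with a forbidden factor. If all stored words begin with $t$ and end with a letter $b$, then no two of them can be adjacent in a word that avoids $bt$. So the stored words survive a star unchanged, while other words are iterated. The automaton itself supplies a forbidden factor: each strongly connected component has a state and a short word such that every path in the component that reads the word visits the state.

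Most earlier work on the succinctness of these operators concerns their elimination~\cite{SM,EKSW,GN,GH09}, or the translation of extended expressions into automata~\cite{Gelade}. For the translation of automata into ordinary expressions, see the survey~\cite{GH14}. The nearest results in the direction studied here concern star height. Pin, Straubing and Th\'erien~\cite{PST} bound the generalized star height of certain classes of languages. A recent preprint~\cite{OpenAI} bounds it by three for all regular languages, without a bound on size. That preprint also encodes states in the positions at which a word is cut. We use none of its results, and our expressions have unbounded star height. We borrow the decomposition of a path at the visits to one state from~\cite{MY}, and the halving of paths from~\cite{Savitch,EZ}. The device of making a single occurrence of a subformula do the work of many is familiar from lower bounds for logical theories~\cite{FR}.

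\smallskip
\noindent{\bf Outline.}
Section~2 fixes notation. Section~3 develops the operations on a single expression. Section~4 proves the reduction and the bounds for intersection. Section~5 proves the polynomial bound for complement. Section~6 lists what remains open.

\section{Preliminaries}

\subsection{Regular expressions}

Throughout, $\Sigma$ is a fixed nonempty finite alphabet, on which all hidden constants may depend. We write $\RE$ for the expressions built from $\emptyset$, $\eps$ and letters by union ($+$), concatenation and star. The classes $\RE(\cap)$, $\RE(\neg)$ and $\RE(\cap,\neg)$ add the indicated operators. As in~\cite{GN}, the \emph{size} of an expression is the number of nodes in its syntax tree. Powers and finite sets of words are written out in full, and subexpressions are not shared. We identify an expression with its language. By De Morgan's law, $\RE(\cap,\neg)$ translates into $\RE(\neg)$ with a linear size increase.

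Given a partition of $\Sigma$, a \emph{pattern} is a word over its blocks. It stands for the set of words obtained by choosing a letter from each block. Ordinary words are patterns for the partition into singletons. By $\Av(s_1,\dots,s_k)$ we denote the words containing no occurrence of any $s_i$. For a pattern $s$ of length $m\ge1$,
\[
\Av(s)=\bigcap_{0\le i<m}\bigl(\Sigma^{<m}+\Sigma^i(\Sigma^m\setminus s)^*\Sigma^{<m}\bigr).
\]
As $\Sigma^m\setminus s$ is a union of $m$ products of sets of letters, this is an $\RE(\cap)$ expression of size polynomial in $m$. The conditions of not starting, and of not ending, with $s$ have polynomial-size expressions for the same reason. A pattern is \emph{unbordered} if none of its nonempty proper prefixes is also a suffix. Occurrences of an unbordered pattern never overlap.

\subsection{Finite automata}

Let $A$ be an NFA without $\eps$-transitions, with state set $Q$ and $n=|Q|\ge2$. A \emph{path} is a possibly empty sequence of consecutive transitions. We let $L_{pq}$ be the set of labels of paths from $p$ to $q$. We call $A$ \emph{polynomially ambiguous} if there are no two distinct paths from a state to itself with the same label. For automata without useless states, this is equivalent to the usual definition by the number of accepting runs~\cite{WS}. Every DFA is polynomially ambiguous.

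The following result is needed only for nondeterministic automata.

\begin{theorem}[Kiefer and Mascle \cite{KM}]\label{thm:KM}
Let a finite set of $n\times n$ matrices over the nonnegative integers generate a finite monoid containing the zero matrix. Then the zero matrix is a product of at most $n^5$ generators, and such a product can be found in polynomial time.
\end{theorem}

\subsection{Atoms and easy sets}

An \emph{atom} is a language $L_{pq}\cap\Sigma^{\le\ell}$. Until atoms are eliminated in Section~\ref{sec:bounds}, an \emph{expression} is an $\RE(\cap)$ expression that may have atoms as leaves. Such a leaf counts for size $\ell+1$.

A family of expressions $(D_{pq})_{p,q\in Q}$ \emph{covers} a set $K$ of paths if $D_{pq}\subseteq L_{pq}$ for all $p,q$, and $D_{pq}$ contains the label of every path in $K$ from $p$ to $q$. We call $K$ \emph{easy} if a covering family can be computed in time $n^{O(1)}$. A language is easy if the set of all paths with a label in it is easy. The paths of polynomially bounded length are easy, by means of atoms. Subsets of easy sets are easy, and so are the union and the concatenation of two easy sets.

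\section{Many languages in one expression}\label{sec:tables}

\subsection{Cells and tables}

In this section we fix
\begin{itemize}
\item a word $t$, and an unbordered pattern $\pi=\rho\bar\rho$ with $\rho$ nonempty;
\item a language $\Omega=\Av(s_1,\dots,s_k)$, where $k\ge0$;
\item an even integer $W\ge 2n^2+|t|+|\pi|+8$, and $N=16W$.
\end{itemize}
A path is \emph{admissible} if its label is in $\Omega$. It is \emph{near} if moreover its label has at most $20N$ occurrences of $\pi$. We are given a family $(D_{pq})$ covering a set $\cD$ of paths that includes all near paths.

A language is \emph{cheap} if it has an expression of size polynomial in $N$ and in the sizes of the expressions for $\Omega$ and the $D_{pq}$. We write $E\leadsto E'$ if every expression for $E$ can be turned into one for $E'$ by \emph{adding} a number of symbols that is polynomial in the same parameters. Polynomially many such transformations can therefore be composed. All of them will be explicit, and computable in polynomial time.

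Put
\[
F=\Av(\pi),\qquad G=F\pi,\qquad T=tF\rho,\qquad \Gamma=\bar\rho F\rho,
\]
so that $T\Gamma^j=tG^jF\rho$. Let $\nu(u)$ be the number of occurrences of $\pi$ in $u$. Since $\pi$ is unbordered, $\nu(uv)-\nu(u)-\nu(v)\in\{0,1\}$, and $G^jF$ is the set of words with $\nu=j$. Also, a word of $F$ stays in $F$ when a proper suffix of $\pi$ is put in front of it, or a proper prefix of $\pi$ behind it. In particular, a word lies in $T\Gamma^j$ for at most one $j$. We call $j\bmod N$ its \emph{address}. We will often use the following fact.
\begin{equation}\tag{U}
\text{For fixed $c$, a word has at most one factorization $uv$ with $u\in T\Gamma^*$ and $v\in\bar\rho G^cF$.}
\end{equation}
Indeed, if $u\in T\Gamma^j$ then $uv\in tG^{j+1+c}F$, which determines $j$. Then $u$ ends $|\bar\rho|$ letters before the end of the $(j+1)$st occurrence of $\pi$ after the prefix $t$. Fact (U) also applies to $v\in\Gamma^k$ for fixed $k\ge1$, as $\Gamma^k\subseteq\bar\rho G^cF$ for $c=k-1$ or $c=k$.

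Let $Z$ be the set of words in $T\Gamma^*$ with address less than $W$. Fix a bijection $\alpha:Q\times Q\to\{1,\dots,n^2\}$.

\begin{definition}
A \emph{cell} is a word $uv$ with $u\in T(\Gamma^N)^*\cap L_{pq}$ and $v\in\Gamma^{\alpha(p,q)}$, for some $p,q\in Q$. A \emph{table} is an expression that defines a set of cells.
\end{definition}

Thus the address of a cell names a pair of states, and the cell asserts that $u$ leads from the first to the second. The cheap languages
\[
P_{pqh}=T(\Gamma^N)^*\,\bigl(\Gamma^{\alpha(p,q)}\cap D_{qh}\bigr)
\]
satisfy $E\cap P_{pqh}\subseteq L_{ph}$ for every table $E$.

Consider an admissible path, and number the occurrences of $\pi$ in its label from left to right. Let $\pos j$ be the position just after the prefix $\rho$ of the $j$th occurrence. For an occurrence $x$ of $t$, let $\iota(x)$ be one more than the number of occurrences of $\pi$ that start before the end of $x$. The factor from the start of $x$ to $\pos{\iota(x)+j}$ is then in $T\Gamma^j$.

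For $i\ge0$, the \emph{$i$th anchor} of $x$ is $\pos{\iota(x)+iN}$. Let $p$ and $q$ be the states at the start of $x$ and at this anchor. The \emph{cell $(x,i)$} is the factor from the start of $x$ to $\pos{\iota(x)+iN+\alpha(p,q)}$, provided this position exists. Its \emph{core} is the subpath from the start of $x$ to the anchor. A table is \emph{complete} if it contains all cells $(x,i)$ of all admissible paths.

The \emph{initial table} $\bigcup_{p,q}\bigl(D_{pq}\cap T(\Gamma^N)^*\bigr)\Gamma^{\alpha(p,q)}$ contains every cell whose core is in $\cD$. Conversely, from a table $E$ we obtain the family
\begin{equation}\label{eq:out}
D_{pq}+\bigcup_{q_0,h}(E\cap P_{pq_0h})\,D_{hq}\ \subseteq\ L_{pq}.
\end{equation}
It covers every admissible path that begins with an occurrence $x$ of $t$ all of whose cells are in $E$. Indeed, either the path is near, or its part after the last cell of $x$ is near.

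\subsection{Moving cells}

\begin{lemma}\label{lem:move}
Let $E\subseteq Z$, and let $P\subseteq Z$ be a cheap language whose words all have the same address $a$. For $h,h',q\in Q$ and $0\le a'<W$, put
\[
C_1=D_{hh'}\cap\Gamma^{N/2},\qquad C_2=\bigl(D_{h'q}\cap\Gamma^{N/2-a}(\Gamma^N)^*\bigr)\Gamma^{a'}.
\]
Then $E\leadsto E\cup(E\cap P)C_1C_2$.
\end{lemma}

\begin{proof}
The addresses in $EC_1$ lie in $[8W,9W)$. So, by (U), the expression
\[
E_1=E(\eps+C_1)\cap(Z+P\Gamma^{N/2})
\]
defines $E\cup(E\cap P)C_1$. The addresses in $EC_2$ lie in $(7W,10W)$, while $(E\cap P)C_1C_2$ has address $a'$. Hence $E_1(\eps+C_2)\cap Z$ is as required.
\end{proof}

We call this transformation a \emph{move}. If $E\cap P\subseteq L_{ph}$, then the added words lie in $(T(\Gamma^N)^*\cap L_{pq})\Gamma^{a'}$. We use two sequences of moves on a table $E$.

\smallskip\noindent\emph{Advancing.} Apply the moves with $P=P_{pq_0h}$ and $a'=\alpha(p,q)$, for all $p,q_0,h,h',q$. The result is a table containing $E$. Suppose that $E$ contains the cell $(x,i)$, that $j>i$, and that every subpath from a position between anchors $i$ and $i+1$ of $x$ to anchor $j$ is in $\cD$. Then the result contains the cell $(x,j)$.

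\smallskip\noindent\emph{Loading $(p,q)$.} Apply the moves with $P=P_{pq_0h}$ and $a'=0$, for all $q_0,h,h'$. This adds a set $R\subseteq L_{pq}$ of words with address $0$. Suppose that $E$ contains the cell $(x,i)$, and that the states at the start of $x$ and at its anchor $i+1$ are $p$ and $q$. Then $R$ contains the factor between these two positions.

\smallskip
Advancing alone handles products with polynomially many factors.

\begin{lemma}\label{lem:product}
Let $K$ be an easy set of paths that is closed under prefixes and contains the empty paths. Then $K^r$ is easy for $r=n^{O(1)}$.
\end{lemma}

\begin{proof}
Take $t=\eps$ and $\Omega=\Sigma^*$, and let $\pi=\rho$ be the pattern $\Sigma$ of length one. The near paths are those of length at most $20N$. Let $\cD$ be the easy set of near paths followed by a path in $K$, and let $x$ be the occurrence of $t$ at the beginning of a path. We claim that after advancing the initial table $j-1$ times, it contains every cell $(x,i)$ with core in $K^j$.

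This is clear for $j=1$. Let the core be $\kappa\kappa'$, with $\kappa\in K^j$ and $\kappa'\in K$. If $\kappa$ ends before anchor $1$, the core is in $\cD$. Otherwise, let $i'+1$ be the last anchor reached by $\kappa$. As $K^j$ is closed under prefixes, the cell $(x,i')$ is present by induction, and advancing adds $(x,i)$. The lemma now follows from~\eqref{eq:out}.
\end{proof}

\subsection{Applying a star to a table}\label{sec:star}

For the rest of this section, $t$ is nonempty and we fix a second factorization $\pi=\sigma\bar\sigma$, with both parts nonempty, such that
\begin{equation}\label{eq:sigma}
\text{no word ends with both $\rho$ and $\sigma$, and no word of $\Omega$ contains $\rho t$ or $\sigma t$.}
\end{equation}
A word $u$ is \emph{closed} if no word of $\Omega$ contains $ut$. So words ending with $\rho$ or $\sigma$ are closed. Let $S=(\Sigma^{|t|}\setminus t)\Sigma^*$. No word with a prefix in $S$ starts with $t$.

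In the next lemma, $X$ is the language to be iterated and $Y$ is a language to be put in front of it. Both are extracted from $E$, and $E$ itself is preserved within $\Omega$.

\begin{lemma}\label{lem:star}
Let $E\subseteq Z$ and $R=E\cap T(\Gamma^N)^*$. Let $B,C,C',C'',P,V,\Phi,\Psi$ be cheap languages, and let $0\le c\le 20N$, $1\le c'\le20N$, $N/4\le r\le3N/4$ and $0\le a'<W$. Assume that
\begin{enumerate}
\item[(a)] no word of $Bt$ starts with $t$, $C\subseteq\bar\rho G^cF\sigma$, and $\Phi\subseteq S\cap\Sigma^*\sigma$;
\item[(b)] $P\subseteq Z$, $C'\subseteq\bar\rho G^{c'}F$, $\Phi C'\cap\Phi=\emptyset$, and the words of $C'$ and $V$ are closed and do not end with $\rho$;
\item[(c)] $\Psi\subseteq t(G^N)^*G^rF\sigma$ and $C''\subseteq\bar\sigma G^{N-r-1+a'}F\rho$.
\end{enumerate}
Put $X=BRC\cap\Phi$, $Y=(E\cap P)C'$ and $I=(E\cup Y\cup V)X^*\cap\Omega\cap\Psi$. Then
\[
E\leadsto(E\cap\Omega)\cup IC''.
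\]
\end{lemma}

\begin{proof}
We form five expressions, each containing its predecessor once:
\begin{align*}
E_1&=E(\eps+C)\cap\bigl(Z+T(\Gamma^N)^*\bar\rho G^cF\sigma\bigr), & E_4&=(\eps+V)E_3^*\cap\Omega\cap(Z+\Psi),\\
E_2&=(\eps+B)E_1\cap(Z+\Phi), & E_5&=E_4(\eps+C'')\cap Z.\\
E_3&=E_2(\eps+C')\cap\bigl(Z+\Phi+P\bar\rho G^{c'}F\bigr),
\end{align*}

The words of $EC$ end with $\sigma$, so they are not in $Z$. By (U), $E_1=E\cup RC$.

The words of $RC$ start with $t$ and end with $\sigma$. Those of $BE$ do not start with $t$ and end with $\rho$. So neither set meets $Z+\Phi$. As $BRC$ misses $Z$, we get $E_2=E\cup X$.

The words of $XC'$ do not start with $t$, and they are not in $\Phi$ by (b). The words of $EC'$ start with $t$. They do not end with $\rho$, since words of $C'$ have length at least $|\pi|$. By (U), $E_3=E\cup X\cup Y$.

Consider a word of $E_4$ with its factorization into words of $V$ and $E_3$. All factors are closed and the word is in $\Omega$. So only the first factor can come from $E\cup Y$, whose words start with $t$. The first factor is not in $X\subseteq S$, because the whole word starts with $t$. Hence the word is in $(E\cup Y\cup V)X^*$. If it is in $Z$, then it ends with $\rho$, so it is a single word of $E$. Thus $E_4=(E\cap\Omega)\cup I$.

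Finally, $I$ misses $Z$, and $IC''\subseteq T(\Gamma^N)^*\Gamma^{a'}\subseteq Z$. Count the occurrences of $\pi$ after the prefix $t$, modulo $N$. The count lies in $[0,W]$ for words of $Z$, and in $[4W-1,14W]$ for words of $EC''$. So $EC''$ misses $Z$, and $E_5$ is as required.
\end{proof}

We apply the lemma to tables in two ways. Each time we first load a pair $(p,q)$, so that $R\subseteq L_{pq}$. We then apply the lemma with $P=P_{p_0q_0h}$ and $a'=\alpha(p_0,q')$, and finally intersect with the words of address between $1$ and $n^2$. No cell in $\Omega$ is lost.

\smallskip\noindent\emph{Loop steps.} The parameters are states $p,q,p_0,q_0,h,g,q'$ and integers $0\le c<N$ and $N/4\le r\le3N/4$. Put $c'=r-\alpha(p_0,q_0)-1$, $V=\emptyset$, and
\begin{align*}
B&=D_{gp}\cap S, & \Phi&=(\bar\sigma G^{N-1}F\sigma)^+\cap S,\\
C&=D_{qg}\cap\bar\rho G^cF\sigma, & \Psi&=t(G^N)^*G^rF\sigma,\\
C'&=D_{hg}\cap\bar\rho G^{c'}F\sigma, & C''&=\bigl(D_{gq'}\cap\bar\sigma G^{N-r-1}F\rho\bigr)\Gamma^{a'}.
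\end{align*}
Modulo $N$, words of $\Phi^+$ have $\nu=-1$, and words of $\Phi C'$ have $\nu\in\{c'-1,c'\}$. So $\Phi C'\cap\Phi=\emptyset$, and the other hypotheses of the lemma are immediate. In a word of $EX^*$, the number of occurrences of $\pi$ after the prefix $t$ lies in $[-1,W]$ modulo $N$. Hence $EX^*$ misses $\Psi$, and $I\subseteq YX^*$. As $Y\subseteq L_{p_0g}$ and $X\subseteq L_{gg}$, the words of $IC''$ are cells. So the result is a table.

\smallskip\noindent\emph{Gap steps.} These append exactly one word of $X$, which need not label a loop. They require a further condition:
\begin{equation}\tag{$*$}
\parbox{0.85\textwidth}{$\Omega=\Av(bt)$ for a letter $b$ that occurs in $t$. Both $\rho$ and $\sigma$ end with $bb$. Deleting the last letter of a word that ends with $\rho$ or $\sigma$ leaves a word that ends with neither.}
\end{equation}
Let $U$ be the set of words that end with $b$ but with neither $\rho$ nor $\sigma$. Let $H=t\Sigma^*\cap\Sigma\Av(t)$, the words whose only occurrence of $t$ is a prefix. Let $S'$ be the set of words $u$ such that $ut$ does not start with $t$. It is cheap, being $S$ together with the words shorter than $t$, except for certain prefixes of $t$.

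The parameters are states $p,q,p_0,q_0,h,g,g',q'$, integers $0\le c<N$ and $1\le c'\le20N$, and a language $O$, which is either $(\Sigma\setminus b)^*$ or $b(\Sigma\setminus b)^*$. Put $r=N/2$, $V=D_{p_0g}\cap U$, and
\begin{align*}
B&=D_{gp}\cap S', & \Phi&=OH\cap S\cap\Sigma^*\sigma,\\
C&=D_{qg'}\cap\bar\rho G^cF\sigma, & \Psi&=t(G^N)^*G^{r}F\sigma\cap UOH,\\
C'&=D_{hg}\cap\bar\rho G^{c'}F\cap U, & C''&=\bigl(D_{g'q'}\cap\bar\sigma G^{N-r-1}F\rho\bigr)\Gamma^{a'}.
\end{align*}
Words of $\Phi C'$ do not end with $\sigma$, so the hypotheses of the lemma hold.

A word of $I$ ends with $\sigma$. It can therefore be written as $uv$ with $u\in(E\cup Y\cup V)X^*$ and $v\in X\subseteq OH$, and here $u$ ends with $b$. A word has at most one factorization in $(\Sigma^*b)\cdot O\cdot H$: the last factor starts at the last occurrence of $t$, and the last $b$ before it determines the middle factor. Since $uv\in UOH$, we get $u\in U$. So $u$ ends with neither $\rho$ nor $\sigma$, which forces $u\in Y\cup V$. Hence $I\subseteq(Y\cup V)X\subseteq L_{p_0g'}$, and again the result is a table.

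\subsection{Completing a table}

A \emph{gap cell} is a cell that contains only one occurrence of $t$.

\begin{proposition}\label{prop:complete}
Let $E$ be a table that contains the initial table. Assume one of the following:
\begin{enumerate}
\item[(I)] $\cD$ contains every near path followed by a path with label in $\Av(t)$;
\item[(II)] condition $(*)$ holds, and $E$ contains all gap cells of admissible paths.
\end{enumerate}
Then $E\leadsto E'$ for a complete table $E'$.
\end{proposition}

\begin{proof}
A \emph{round} applies all loop steps, then in case (II) all gap steps, and then advances once. It consists of polynomially many transformations. We show that $5Nn^4+1$ rounds suffice.

Fix an admissible path. Let $[j]$ be the position just after the prefix $\sigma$ of the $j$th occurrence of $\pi$. An occurrence $y$ of $t$ meets at most $|t|$ occurrences of $\pi$. So those numbered at most $\iota(y)-|t|-1$ lie entirely before $y$.

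The \emph{range} of a cell $(x,i)$ consists of the occurrences $y$ of $t$ that end at or before the $i$th anchor of $x$ and satisfy $\iota(y)\ge\iota(x)+5N$. The \emph{colour} of such a $y$ consists of $\iota(y)\bmod5N$ and the states at four positions: the start of $y$, $\pos{\iota(y)-4N}$, $[\iota(y)-3N]$ and $[\iota(y)-7N/2]$. There are at most $5Nn^4$ colours. We prove by induction on $k\ge0$ that after $k+1$ rounds the table contains every cell whose range has at most $k$ colours.

Let $(x,i)$ be such a cell, and let $m=\iota(x)+iN$. Let $y$ be the last occurrence of $t$ that ends at or before $\pos m$; possibly $y=x$. Note that $\iota(y)\le m+1$.

\smallskip\noindent\emph{Reaching $y$.} Suppose that $y$ is in the range, so that $k\ge1$. We claim that the loop steps of round $k+1$ produce a cell $(x,i')$ whose anchor lies between $\pos{\iota(y)-4N}$ and $\pos{\iota(y)-9N/4}$.

List the occurrences in the range that have the colour of $y$, keeping one for each value of $\iota$, as $x_1,\dots,x_s$ from left to right. Then $\iota(x_s)=\iota(y)$. For one $d\in\{3N,7N/2\}$ we can write
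\[
\iota(x_1)-d-\iota(x)=i_0N+r\qquad\text{with $i_0\ge0$ and $N/4\le r\le3N/4$.}
\]
Cut the path at the positions $[\iota(x_j)-d]$. The state $g$ at these cuts does not depend on $j$. Neither do the state $p$ at the start of $x_j$ and the state $q$ at $\pos{\iota(x_j)-4N}$. Take the loop step with these $g,p,q,r$ and with $c=4N-d-1$. Let $p_0,q_0,h$ be the states at the start, the anchor and the end of the cell $(x,i_0)$.

The range of $(x,i_0)$ is contained in that of $(x,i)$ and lacks the colour of $y$. So this cell is present by induction, and the factor from the start of $x$ to the first cut is in $Y$.

For $j<s$, the difference $\iota(x_{j+1})-\iota(x_j)$ is a positive multiple of $5N$. So $\pos{\iota(x_{j+1})-5N}$ is an anchor of $x_j$. The range of the corresponding cell is again contained in that of $(x,i)$ and lacks the colour of $y$, so this cell is present too. The factor between cuts $j$ and $j+1$ now splits into three parts.
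\begin{itemize}
\item The part before $x_j$ is in $B$. It is near and longer than $t$, and it does not start with $t$ because it follows $\sigma$.
\item The part from the start of $x_j$ to $\pos{\iota(x_{j+1})-4N}$ is in $R$, by loading.
\item The remaining part is in $C$.
\end{itemize}
The factor is also in $\Phi$, and hence in $X$.

Therefore the factor from the start of $x$ to $[\iota(y)-d]$ is in $I$. For the appropriate $q'$, appending $C''$ gives the cell of $x$ with anchor $\pos{\iota(y)-d+N-r}$. This proves the claim. Note that $i'<i$, that the cell $(x,i')$ ends before $\pos{\iota(y)-2N}$, and that anchor $i'+1$ lies before $y$.

\smallskip\noindent\emph{Passing $y$ in case} (I). After the first letter of $y$, the core of $(x,i)$ avoids $t$. If $y$ is in the range, advancing from $(x,i')$ adds $(x,i)$. Otherwise the core is in $\cD$, and $(x,i)$ is in the initial table.

\smallskip\noindent\emph{Passing $y$ in case} (II). If $m\le\iota(y)+3N$, the same argument applies, because the subpaths involved are near. So let $m>\iota(y)+3N$. If $y=x$, then $(x,i-1)$ is a gap cell, and advancing adds $(x,i)$.

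Let $y\ne x$. Some $b$ lies at or after the start of $x$ and before the start of $y$, since otherwise $x$ and $y$ would share their first $b$. Let $u$ be the factor from the start of $x$ up to and including the last such $b$. If $u\notin U$, delete its last letter; by $(*)$ we then have $u\in U$. Take a gap step in which $g$ is the state at the end of $u$, and in which $O$ contains the factor $v$ between $u$ and $y$. The word $v$ contains no $\pi$ and follows a $b$. So $v\in B$, where $p$ is the state at the start of $y$.

Let $\pos{m'}$ be the last anchor of $y$ with $m'<m-N/2$, and let $q$ be the state there. The cell of $y$ at the preceding anchor is a gap cell. So loading puts the factor from the start of $y$ to $\pos{m'}$ into $R$. The factor from $\pos{m'}$ to $[m-N/2]$ is in $C$, for suitable $c$ and $g'$. By the choice of $y$, the factor from the end of $u$ to $[m-N/2]$ is in $\Phi$, and hence in $X$.

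If $y$ is not in the range, then $u$ is near, and $u\in V$ when $p_0$ is the state at the start of $x$. If $y$ is in the range, then $u$ ends after occurrence $\iota(y)-|t|-2$ of $\pi$, because every occurrence of $\pi$ contains $bb$. So $u$ is the cell $(x,i')$ followed by a word of $C'$, for suitable $p_0,q_0,h$ and $1\le c'\le4N$. That is, $u\in Y$.

In both cases the factor from the start of $x$ to $[m-N/2]$ is in $I$. For the appropriate $q'$, appending $C''$ gives the cell $(x,i)$.
\end{proof}

\begin{corollary}\label{cor:omega}
Let $t,\pi,\rho,\sigma,\Omega$ be of constant size and satisfy~\eqref{eq:sigma}. If $\Omega\cap\Av(\pi)$ and $\Av(t)$ are easy, then so is $\Omega$.
\end{corollary}

\begin{proof}
Cutting inside each occurrence of $\pi$ splits a near path into at most $20N+1$ paths with labels in $\Omega\cap\Av(\pi)$. So the near paths are easy by Lemma~\ref{lem:product}, and hence so is the set $\cD$ required in (I). By Proposition~\ref{prop:complete} and~\eqref{eq:out}, the admissible paths that start with $t$ are easy. Every admissible path either avoids $t$, or is a path avoiding $t$ followed by one of these.
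\end{proof}

\section{Translating automata with intersection}

The main work of this section is the following reduction.

\begin{theorem}\label{thm:reduction}
For every polynomially ambiguous NFA with $n$ states over $\Sigma$, the set of all paths is easy. In particular, its language is defined by an $\RE(\cap)$ expression of size $n^{O(1)}$ with atoms $L_{pq}\cap\Sigma^{\le\ell}$, $\ell=n^{O(1)}$, which can be computed in polynomial time.
\end{theorem}

The proof is by induction on $|\Sigma|$. In Sections~\ref{sec:avoid} and~\ref{sec:proof}, $A$ is polynomially ambiguous, and we assume the theorem for all smaller nonempty alphabets.

\subsection{Paths that avoid a word}\label{sec:avoid}

\begin{lemma}\label{lem:const}
Let $|\Sigma|\ge2$. For every fixed nonempty word $z$, the language $\Av(z)$ is easy.
\end{lemma}

\begin{proof}
Let $b\in\Sigma$, and consider patterns over the blocks $\one=\{b\}$ and $\zero=\Sigma\setminus\{b\}$. The language $\zero^*=\Av(b)$ is easy, by the induction hypothesis for the restriction of $A$ to the alphabet $\zero$. An atom of the restriction is an atom of $A$ intersected with $\zero^*$. The language $\one^*$ is easy as well, since it avoids some other letter.

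Next we show that $(\zero\one)^*$ is easy. Let $A'$ be the automaton over $\zero$ that has a transition from $p$ to $q$ on $a$ whenever $ab\in L_{pq}$. Distinct paths of $A'$ lift to distinct paths of $A$, so $A'$ is polynomially ambiguous. Take expressions covering all its paths, and apply the morphism $a\mapsto ab$. It is injective, so it commutes with intersection as well as with the regular operators. It maps an atom of $A'$ to an atom of $A$ intersected with $(\zero\one)^*$.

Now apply Corollary~\ref{cor:omega} to the following rows in turn. In each row $\pi$ is unbordered and~\eqref{eq:sigma} holds.
\[
\begin{array}{l|c|c|c|l}
\Omega & t & \pi=\rho & \sigma & \Omega\cap\Av(\pi)\text{ is contained in}\\ \hline
\Av(\one\one,\one\zero\one) & b & \one\zero & \one & \zero^*\one^*\\
\Av(\one\one) & b & \zero\zero\one\zero\one & \zero\zero\one & (\eps+\one)(\zero\one)^*(\eps+\zero)\cdot\Av(\one\one,\one\zero\one)\\
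\Av(bt) & t & \zero\one\one & \zero\one & \one^*\cdot\Av(\one\one)
\end{array}
\]
For the inclusion in the second row, cut a word before its first $\zero\zero$. The first part alternates. In the second part, a first occurrence of $\one\zero\one$ would be preceded by $\zero\zero$, giving an occurrence of $\pi$. The other two inclusions are clear.

The first two rows show that $\Av(\one\one)$ is easy. The third then shows that $\Av(bt)$ is easy whenever $t$ is a fixed nonempty word and $\Av(t)$ is easy. As $b$ was arbitrary, the lemma follows by induction on $|z|$.
\end{proof}

In this proof each letter of $z$ may raise the degree of the polynomial. For long words we instead pass one table from letter to letter, which is the purpose of the gap steps.

\begin{lemma}\label{lem:avoid}
For every nonempty word $z$ of length $n^{O(1)}$, the language $\Av(z)$ is easy.
\end{lemma}

\begin{proof}
If $|\Sigma|=1$, the words avoiding $z$ are shorter than $z$. Otherwise choose letters $e\ne f$ and put
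\[
\pi=e^5\Bigl(\prod_{b\in\Sigma}f\,b^4\Bigr)f.
\]
The word $e^5$ occurs in $\pi$ only as a prefix, and $\pi$ ends with $f$. So $\pi$ is unbordered, and no word ends with two different prefixes of $\pi$ of length at least $5$.

Appending $\pi$ to $z$ only enlarges $\Av(z)$, so we may assume that $z$ ends with $\pi$. Let $W=2n^2+2|z|+8$. By Lemmas~\ref{lem:const} and~\ref{lem:product}, the set $\cD$ of all paths with at most $20N$ occurrences of $\pi$ is easy. Fix a family $(D_{pq})$ covering it.

Let $t_j$ be the suffix of $z$ of length $j$. For $|\pi|\le j<|z|$, write $t_{j+1}=bt_j$. By \emph{level $j$} we mean the setting of Section~\ref{sec:tables} with $t=t_j$ and $\Omega=\Av(t_{j+1})$, in which $\sigma$ and $\rho=\rho_j$ are the prefixes of $\pi$ that end at the second and fourth letters of the displayed block $b^4$. Conditions~\eqref{eq:sigma} and $(*)$ hold. All levels share $\pi$, $N$ and $(D_{pq})$.

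We construct a complete table $E_j$ at every level, with $E_j\leadsto E_{j+1}$. At the first level $t=\pi$, so there are no gap cells, and Proposition~\ref{prop:complete}(II) applies to the initial table.

Given $E_j$, with $t_{j+1}=bt_j$, put
\[
J=\bar\rho_j\,G^{W/2-1}F\rho_{j+1},\qquad E=b\,E_j\,J.
\]
At level $j+1$, the words of $E$ lie in $Z$ and have addresses greater than $W/2>n^2$. For each transition from $p$ to $p'$ on $b$, and all $q_0,h_0,h\in Q$, let
\[
P=b\,P_{p'q_0h_0}\,(J\cap D_{h_0h}),
\]
where $P_{p'q_0h_0}$ is taken at level $j$. The words of $P$ have a common address at level $j+1$, and $E\cap P\subseteq L_{ph}$ by (U). Apply the moves of level $j+1$ for all these $P$ and all $h',q$, with $a'=\alpha(p,q)$. They add only cells, whose addresses are at most $n^2$, so the sets $E\cap P$ do not change. Discard the addresses above $n^2$ and add the initial table. This gives a table at level $j+1$.

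We check that it contains every gap cell $(x,i)$. For $i=0$ the core is near. Let $i\ge1$, and delete the first transition from the subpath that reads the cell. The remaining path is admissible at level $j$ and starts with an occurrence $x'$ of $t_j$. Its cell $(x',i-1)$ is in $E_j$. Extending this cell by $b$ on the left and by a word of $J$ on the right gives a word of $E$, and one of the moves extends that word to $(x,i)$. Proposition~\ref{prop:complete}(II) now yields $E_{j+1}$.

Each level adds a polynomial number of symbols, with the same polynomial at all levels. So all the $E_j$ have polynomial size. By~\eqref{eq:out}, they give families covering the sets $K_j$ of paths that start with $t_j$ and avoid $t_{j+1}$.

Let $K$ consist of the sets $K_j$, the paths avoiding $\pi$, and the paths of length at most $|z|$. This set is easy and closed under prefixes. A path that avoids $t_{j+1}$ but contains $t_j$ splits, at the start of its first $t_j$, into a path avoiding $t_j$ and a path in $K_j$. Hence every path avoiding $z$ is in $K^{|z|}$, and Lemma~\ref{lem:product} applies.
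\end{proof}

\subsection{Proof of Theorem~\ref{thm:reduction}}\label{sec:proof}

Let $C$ be a strongly connected component of $A$, and choose $s\in C$. We claim that some nonempty word $z_C$ of length at most $n^5$ labels no path that stays in $C\setminus\{s\}$. This is trivial if $|C|=1$.

For a DFA, build $z_C$ by treating the states of $C\setminus\{s\}$ one at a time. If the word built so far leads from the current state along a path inside $C\setminus\{s\}$, append a shortest word leading on to $s$. The total length is at most $n^2$.

In general, two states of $C$ are joined by at most one path with a given label, since two such paths could be completed to two closed paths with the same label. So all products of the transition matrices of $C$ are $0$--$1$ matrices, and the average of these transition matrices has spectral radius at most $1$. This average is irreducible. By the Perron--Frobenius theorem, deleting the row and column of $s$ leaves a matrix of spectral radius less than $1$. Thus the average number of paths inside $C\setminus\{s\}$, over the words of length $m$, tends to $0$ as $m$ grows. So some word labels no such path, and Theorem~\ref{thm:KM} provides a short one.

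Let $z$ be the concatenation of the words $z_C$. By Lemma~\ref{lem:avoid}, a family $(D_{pq})$ of polynomial size covers the paths that avoid $z$ after deleting at most one transition at each end. Cut a path inside a component at its visits to the chosen state $s$. Every resulting piece is of this kind. Hence the family
\[
D_{pq}+\bigcup_{s\in Q}D_{ps}\,D_{ss}^*\,D_{sq}
\]
covers the set $K$ of paths that stay in one component or have length at most one. This set is closed under prefixes, and every path is in $K^{2n}$. Lemma~\ref{lem:product} finishes the proof. \qed

\subsection{Size bounds}\label{sec:bounds}

From now on, expressions contain no atoms.

\begin{theorem}\label{thm:cap}
Let $\Sigma$ be a fixed alphabet.
\begin{enumerate}
\item For every DFA or polynomially ambiguous NFA with $n$ states, an equivalent $\RE(\cap)$ expression can be constructed in time $n^{O(\log n)}$.
\item For every $r\in\RE$ of size $n$, an $\RE(\cap)$ expression defining $\Sigma^*\setminus L(r)$ can be constructed in time $2^{O(n^2)}$.
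\item Let $f(n)$ be the worst-case $\RE(\cap)$ size of a finite language accepted by a DFA with at most $n$ states. There is a constant $c$ such that every DFA with $n$ states has an equivalent $\RE(\cap)$ expression of size at most $n^cf(n^c)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $j\ge2$,
\[
L_{pq}\cap\Sigma^j=\bigcup_{h\in Q}\bigl(L_{ph}\cap\Sigma^{\lfloor j/2\rfloor}\bigr)\bigl(L_{hq}\cap\Sigma^{\lceil j/2\rceil}\bigr).
\]
So an atom with bound $\ell\ge2$ has an ordinary expression of size $n^{O(\log\ell)}$. Substitute these expressions in Theorem~\ref{thm:reduction}.

(2) The complement is accepted by a DFA with $2^{O(n)}$ states. Apply (1).

(3) An atom of a DFA is a finite language accepted by a DFA with $O(n(\ell+1))$ states. Apply Theorem~\ref{thm:reduction}.
\end{proof}

The reduction also shows that a superpolynomial lower bound for $\RE(\cap)$ would be a major result in circuit complexity.

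\begin{corollary}\label{cor:barrier}
If DFAs over some fixed alphabet require $\RE(\cap)$ expressions of superpolynomial size, then $\mathrm{L}/\mathrm{poly}$ is not contained in nonuniform $\mathrm{NC}^1$.
\end{corollary}

\begin{proof}
Suppose that the inclusion holds. Then branching programs can be simulated by Boolean formulas with a polynomial size increase. On words of length $j$, a DFA is a branching program of size $O(n(j+1))$ in the variables ``the $i$th letter is $a$''. Take an equivalent formula and push its negations to the variables. Replace each literal by $\Sigma^{i-1}a\Sigma^{j-i}$ or $\Sigma^{i-1}(\Sigma\setminus a)\Sigma^{j-i}$, and the connectives by union and intersection. This gives polynomial-size expressions for the atoms, and Theorem~\ref{thm:reduction} gives one for the whole language.
\end{proof}

\section{Translating automata with complement}

With complement, the remaining quasi-polynomial factor can be removed.

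\begin{theorem}\label{thm:neg}
Let $\Sigma$ be a fixed alphabet. For every DFA with $n$ states over $\Sigma$, an equivalent $\RE(\neg)$ expression can be constructed in time $n^{O(1)}$.
\end{theorem}

By Theorem~\ref{thm:reduction} and De Morgan's law, it suffices to treat the atoms. Once more we use a single expression as memory. This time it records the current state in $O(\log n)$ bits, which leaves room to process $O(\log n)$ letters at a time by listing all possibilities.

\begin{lemma}
For a DFA with $n$ states, an $\RE(\cap,\neg)$ expression for $L_{pq}\cap\Sigma^{\le\ell}$ can be constructed in time polynomial in $n$ and $\ell$.
\end{lemma}

\begin{proof}
Add a sink if necessary, so that the DFA is complete. Let $m=2\lceil\log_2n\rceil$, and assign to the states $s$ distinct sets $\code(s)\subseteq\{1,\dots,m\}$ of cardinality $m/2$. No code contains another. For a word $u$ of length at least $y$, let $s_y(u)$ be the state reached from $p$ by the first $y$ letters of $u$. For the multiples $y\le\ell$ of $8m$, we construct expressions for
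\[
E_y=\{u : |u|=y+2m+i\text{ for some }i\in\code(s_y(u))\}.
\]
The language $E_0$ is a union of $m/2$ powers of $\Sigma$. To pass from $E_y$ to $E_{y+8m}$, put
\[
I=\bigcup_{i=1}^m\Sigma^{y+2m+i},\qquad M=\Sigma^{y+8m},\qquad O=\bigcup_{i=1}^m\Sigma^{y+10m+i}.
\]
These sets of lengths hold the input bits, one scratch bit and the output bits. Start with $E=E_y+O$. For each state $s$ and each $i\in\{1,\dots,m\}$ in turn, replace $E$ by the expression $E''$ below. Here $H_{s,i}$ is the set of words of length $8m$ that lead from $s$ to a state whose code contains $i$.
\begin{align*}
E'&=\Bigl(E\Bigl(\eps+\bigcup_{j\notin\code(s)}\Sigma^{6m-j}\Bigr)\cap(I+M+O)\Bigr)+\Sigma^yH_{s,i},\\
E''&=(I+O)\cap\neg\Bigl(\bigl((I+M+O)\cap\neg E'\bigr)\bigl(\eps+\Sigma^{2m+i}\bigr)\Bigr).
\end{align*}
The index $j$ ranges over $\{1,\dots,m\}$. We show that $E\subseteq I+O$ and $E\cap I=E_y$ remain true, and determine the effect on $O$.

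Appending $6m-j$ letters to a word of $I+O$ never gives a word of $I+O$. It gives a word of $M$ exactly when the original length is $y+2m+j$. So $E'$ agrees with $E$ on $I+O$. A word $u\in M$ is in $E'$ if and only if $\code(s_y(u))\not\subseteq\code(s)$ or $u\in\Sigma^yH_{s,i}$. Equivalently,
\begin{equation}\label{eq:clause}
s_y(u)\ne s\quad\text{or}\quad i\in\code(s_{y+8m}(u)).
\end{equation}
Appending $2m+i$ letters to a word of $I+M+O$ gives a word of $I+O$ only when the original word is in $M$. So $E''$ is obtained from $E$ by deleting the words of length $y+10m+i$ that violate~\eqref{eq:clause}. After all pairs $(s,i)$ have been treated, $E\cap O=E_{y+8m}$.

Each replacement contains $E$ once. It adds polynomially many symbols, because $|H_{s,i}|\le|\Sigma|^{8m}=n^{O(1)}$. So all the $E_y$ have polynomial size.

Finally, fix a length $k\le\ell$. If $k<3m$, list the words of $L_{pq}\cap\Sigma^k$. Otherwise choose a multiple $y$ of $8m$ with $3m\le k-y<11m$. Then
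\[
L_{pq}\cap\Sigma^k=\bigcup_{s}\Bigl(\Sigma^y\bigl(L_{sq}\cap\Sigma^{k-y}\bigr)\cap\bigcap_{i\in\code(s)}\bigl(E_y\cap\Sigma^{y+2m+i}\bigr)\Sigma^*\Bigr),
\]
and the sets $L_{sq}\cap\Sigma^{k-y}$ are small enough to be listed. Take the union over all $k\le\ell$.
\end{proof}

This completes the proof of Theorem~\ref{thm:neg}.

\section{Conclusion}

Over a fixed alphabet, regular expressions with complement are at most polynomially larger than deterministic automata, and regular expressions with intersection are at most quasi-polynomially larger. With either operator, the cycles of a DFA cost only a polynomial increase.

Three questions remain open. The first is whether intersection alone achieves polynomial size. By Theorem~\ref{thm:cap}(3) this is a question about finite languages, and by Corollary~\ref{cor:barrier} a negative answer would separate complexity classes. The second concerns growing alphabets, for which our induction on the alphabet gives no useful bound. The third concerns NFAs of exponential ambiguity. For those, the word $z_C$ of Section~\ref{sec:proof} may not exist, and a shortest word labelling no path can be exponentially long.

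\end{document}
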